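\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gm}{\mathfrak m}
\newcommand{\hilb}[1]{\mathcal{H}\textnormal{ilb}_{#1}^{n}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Collisions of points and the singularity of the revlex segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C05, 13P10}
\keywords{Hilbert scheme of points, segment ideal, revlex term order, flat limit}

\begin{abstract}
Letting one reduced point at a time fall into the origin, we give a short
proof of a theorem of Cioffi, Lella, Marinari and Roggero: for $d>n\geq 3$,
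the revlex segment ideal is a singular point of the Hilbert scheme of $d$
points in $\mathbb P^n$. Each collision turns a segment into the next one, so
the only tangent vectors to be counted are those at the square of the maximal
ideal. The argument has no case distinctions, holds in every characteristic,
and shows that the tangent space has dimension at least
$nd+(n-2)\binom{n+1}{2}$.
\end{abstract}

\maketitle

\section*{Introduction}

Every term order singles out a monomial point of the Hilbert scheme $\hilb{d}$
of $d$ points in $\mathbb P^n$, its \emph{hilb-segment ideal}. This is the
initial ideal of $d$ general points \cite{MR,CS} (see \cite{OS} for the affine
version). For the lex order it is a smooth point. Cioffi, Lella, Marinari and
Roggero proved that for the revlex order it is singular whenever $d>n\geq 3$
\cite[Theorem 6.4]{CLMR}; the journal version of their paper treats degreverse
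orders in general.

In \cite{CLMR} the theory of Gr\"obner strata is used to bound the dimension of
the tangent space from below by a product of two combinatorial invariants of
the ideal. This product is compared with $nd$ in several ranges of $d$. For
seven points in $\mathbb P^3$ it is too small, and a separate computation of
the stratum is needed. In \cite{BC} similar bounds are obtained for stable
ideals by means of marked schemes.

Two other routes are available. In \cite[Corollary 2.8]{RS} the smooth strongly
stable points are determined for $n=3$, through a duality that is special to
three variables. In \cite[\S 5.2]{Hu} Huibregtse shows that a monomial ideal is
a singular point if it has a minimal generator $x^\alpha$ and a socle term
$x^\beta$ such that $\beta-\alpha$ has at least two negative entries. This
criterion also yields the singularity statements of the present note, with
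$x^\alpha$ of the form $x_2^kx_3$ and $x^\beta$ a power of $x_1$. Its proof
rests on explicit equations for a chart of the Hilbert scheme and on a
combinatorial construction of $nd$ independent cotangent vectors
\cite[\S\S 2--4]{Hu}.

Here we avoid studying the tangent space at each segment, and compare
consecutive segments instead. In section 1 we fix the notation and list the
textbook facts we use. In section 2 we show that the segment of length $d+1$ is
a limit of disjoint unions of the segment of length $d$ with a point
(Lemma \ref{collision}). In section 3 we conclude that the singularity at
$(x_1,\ldots,x_n)^2$, which is the revlex segment of length $n+1$, is inherited
by all the later ones (Theorem \ref{main}). We then adapt the argument to an
arbitrary term order.

The ingredients are classical. The family in Lemma \ref{collision} is a
Gr\"obner degeneration \cite[\S 15.8]{E}, written out by hand. Semicontinuity
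along such degenerations is a standard device (see, for instance,
\cite[\S 1]{RS}), and so is splitting a finite scheme by a flat family (see
\cite{CJN}). The smoothability of monomial ideals goes back to \cite{Ha},
although we obtain the case we need along the way. The singularity at
$(x_1,\ldots,x_n)^2$ is well known, and is the first case treated in
\cite{CLMR}. The contribution of this note is the reduction of the whole
theorem to that case.

\section{General setting}

We work over an algebraically closed field $K$ of any characteristic. Put
$S:=K[x_0,\ldots,x_n]$, and let $R:=K[x_1,\ldots,x_n]$ be the coordinate ring
of the chart $\mathbb A^n=\{x_0\neq0\}$ of $\mathbb P^n$. We write
$\gm_P\subset R$ for the ideal of a point $P\in\mathbb A^n$ and $\gm$ for that
of the origin. A \emph{term} is a product of powers of the variables.

Fix a term order $\preceq$ on $S$ with $x_0\prec x_1\prec\cdots\prec x_n$. It
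is a \emph{reverse} order if $x^\alpha\prec x^\beta$ whenever the two terms
have the same degree and $\alpha_0>\beta_0$. The main example is the
\emph{revlex} order, in which two distinct terms of the same degree satisfy
$x^\alpha\prec x^\beta$ when $\alpha_h>\beta_h$ at the first index $h$ where
the exponents differ.

We compare two terms of $R$ by multiplying them by powers of $x_0$ until they
have the same degree. This defines a term order on $R$, again denoted by
$\preceq$. If the order on $S$ is reverse, then in $R$ terms of lower degree
come first.

\begin{definition}
Let $d\geq1$.

(1) The \emph{hilb-segment ideal} $J(d)\subset S$ is the saturation of the
ideal generated by all the terms of degree $d$ except the $d$ smallest.

(2) $I(d)\subset R$ is the ideal spanned over $K$ by all the terms of $R$
except the $d$ smallest.
\end{definition}

The saturated ideal of a scheme of length $d$ is $d$-regular, so its part of
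degree $d$ has codimension $d$ and determines it. Hence (1) agrees with the
definition in \cite{CLMR} for the Hilbert polynomial $p(z)=d$.

\begin{remark}\label{affine}
The ideals $J(d)$ and $I(d)$ define the same subscheme of $\mathbb P^n$. Indeed,
a term of $R$ of degree $k$ is preceded by at least $k$ proper divisors, so
$\gm^d\subseteq I(d)$. Setting $x_0=1$ is an order-preserving bijection from
the terms of $S$ of degree $d$ to the terms of $R$ of degree $\leq d$. Thus
$J(d)$ contains $x_1^d,\ldots,x_n^d$, and its scheme lies in $\mathbb A^n$.
There it is cut out by the terms of $I(d)$ of degree $\leq d$, which generate
$I(d)$.
\end{remark}

The ideals of colength $d$ in $R$ are the closed points of an open subscheme of
$\hilb{d}$. We use the following standard facts.

\begin{itemize}
\item[(a)] The tangent space to $\hilb{d}$ at $I\subset R$ is
$T(I):=\Hom_R(I,R/I)$ \cite[Theorem 18.29]{MS}.
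\item[(b)] On the closed points of a scheme of finite type over $K$, the
dimension of the tangent space is upper semicontinuous, and it is constant in a
neighbourhood of a smooth point.
\item[(c)] Given finitely many terms of $R$, there are positive integers
$w_1,\ldots,w_n$ such that the weight $w(x^\alpha):=\sum_i w_i\alpha_i$ is
strictly increasing on these terms with respect to $\prec$ \cite[\S 3.1]{HH}.
For the revlex order one can take $w_i=b^n-b^{n-i}$, where $b\geq2$ is an
integer larger than their degrees.
\end{itemize}

\begin{definition}
Let $I\subset R$ be an ideal of colength $d$. Its \emph{excess} is
$\varepsilon(I):=\dim_K T(I)-nd$. It is \emph{smoothable} if it lies in the
closure of the set of points of $\hilb{d}$ that parametrize reduced schemes.
\end{definition}

\begin{remark}\label{excess}
(1) The module $T(I)$ has finite length, so it is the direct sum of its
localizations at the points of $V(I)$. A reduced point $P$ contributes
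$\Hom_K(\gm_P/\gm_P^2,K)$, of dimension $n$. Hence reduced schemes have excess
$0$, and $\varepsilon(I\cap\gm_P)=\varepsilon(I)$ for $P\notin V(I)$.

(2) A smoothable ideal with positive excess is a singular point of $\hilb{d}$.
This follows from (b), because each of its neighbourhoods contains a point of
excess $0$.
\end{remark}

\section{Collision with a reduced point}

In this section $I\subset R$ is a monomial ideal of finite colength $d\geq1$,
so that $V(I)$ is the origin. Let $\sigma$ be the smallest term in $I$. Since
$\sigma$ is a minimal generator, the other terms in $I$ span an ideal $I'$, of
colength $d+1$.

\begin{lemma}\label{collision}
There is a morphism $\mathbb A^1\to\hilb{d+1}$ that sends $0$ to $I'$ and every
$c\neq0$ to an ideal $I\cap\gm_{P_c}$ with $P_c\notin V(I)$.
\end{lemma}

\begin{proof}
Apply (c) to the minimal generators of $I$. The weights are positive, so
$w(\tau)>w(\sigma)$ for every term $\tau\in I'$. Let $M\subset R[t]$ be the
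$K[t]$-span of the binomials
\[
f_\tau:=\tau-t^{\,w(\tau)-w(\sigma)}\sigma,\qquad \tau\text{ a term in }I'.
\]
It is an ideal, because
$x_if_\tau=f_{x_i\tau}-t^{\,w(\tau)-w(\sigma)}f_{x_i\sigma}$. The $f_\tau$,
together with the $d+1$ terms outside $I'$, form a $K[t]$-basis of $R[t]$.
Thus $R[t]/M$ is free of rank $d+1$ over $K[t]$, and defines a morphism
$\mathbb A^1\to\hilb{d+1}$.

At $t=0$ the ideal $M$ specializes to $I'$. At $t=c\neq0$ every $f_\tau$
becomes an element of $I$ vanishing at $P_c:=(c^{w_1},\ldots,c^{w_n})$. So $M$
specializes to an ideal contained in $I\cap\gm_{P_c}$, and equality holds
because both have colength $d+1$.
\end{proof}

\begin{proposition}\label{step}
We have $\varepsilon(I')\geq\varepsilon(I)$. If $I$ is smoothable, then so is
$I'$.
\end{proposition}

\begin{proof}
For $c\neq0$ the ideal $I\cap\gm_{P_c}$ has excess $\varepsilon(I)$, by
Remark \ref{excess}(1). It is smoothable if $I$ is, because
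$Z\mapsto Z\sqcup\{P_c\}$ is a morphism on the open set of the schemes
$Z\in\hilb{d}$ that avoid $P_c$, and it takes reduced schemes to reduced
schemes. Having excess at least $\varepsilon(I)$ and being smoothable are both
closed conditions, so they pass to $I'$ by Lemma \ref{collision}.
\end{proof}

\begin{example}
Take the revlex order, $n=3$ and $I=I(4)=\gm^2$. Then $\sigma=x_1^2$, and for
$w=(1,2,2)$ every other term in $I$ has larger weight. For $c\neq0$, the union
of $V(\gm^2)$ with the point $(c,c^2,c^2)$ is defined by
\[
x_1x_2-cx_1^2,\quad x_1x_3-cx_1^2,\quad x_1^3-cx_1^2,\quad
x_ix_j-c^2x_1^2\quad(2\leq i\leq j\leq3).
\]
At $c=0$ these six polynomials become the minimal generators of $I(5)$.
\end{example}

\section{The revlex point}

\begin{theorem}\label{main}
Let $\preceq$ be the revlex order, or any other reverse order, and let
$d>n\geq3$. Then the hilb-segment ideal $J(d)$ is a singular point of
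$\hilb{d}$, and the tangent space at this point has dimension at least
$nd+(n-2)\binom{n+1}{2}$.
\end{theorem}

\begin{proof}
By Remark \ref{affine} we may replace $J(d)$ with $I(d)$. The ideal $I(1)=\gm$
defines a reduced point, and $I(k+1)=I(k)'$ for all $k\geq1$. By Proposition
\ref{step}, every $I(k)$ is smoothable and $\varepsilon(I(k))$ is a
non-decreasing function of $k$.

The $n+1$ smallest terms of $R$ are $1,x_1,\ldots,x_n$, so $I(n+1)=\gm^2$.
Every $K$-linear map $\gm^2/\gm^3\to\gm/\gm^2$ is $R$-linear, since $\gm$
annihilates both modules. These maps form a subspace of
$T(\gm^2)=\Hom_R(\gm^2,R/\gm^2)$ of dimension $n\binom{n+1}{2}$. Therefore
\[
\varepsilon(I(d))\ \geq\ \varepsilon(\gm^2)\ \geq\
n\binom{n+1}{2}-n(n+1)\ =\ (n-2)\binom{n+1}{2}\ >\ 0,
\]
and $I(d)$ is singular by Remark \ref{excess}(2).
\end{proof}

\begin{example}
For seven points in $\mathbb P^3$ and the revlex order, the general estimate of
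\cite{CLMR} gives $18$ tangent vectors, fewer than $nd=21$. Theorem \ref{main}
gives $21+6=27$. This is the exact dimension, as reported in
\cite[Example 6.3]{CLMR} from a computation of the Gr\"obner stratum.
\end{example}

By starting the collisions from a different ideal, we can drop the assumption
on the order.

\begin{proposition}\label{anyorder}
Let $\preceq$ be any term order with $x_0\prec\cdots\prec x_n$, and suppose
that exactly $e$ of the variables $x_1,\ldots,x_n$ lie outside $I(d)$. Then
$\varepsilon(I(d))\geq(e-2)\binom{e+1}{2}$. In particular, $J(d)$ is a singular
point of $\hilb{d}$ if $e\geq3$.
\end{proposition}

\begin{proof}
The ideal $Q:=\gm^2+(x_{e+1},\ldots,x_n)$ has colength $e+1$ and contains
$I(d)$. If a monomial ideal $L\subseteq Q$ strictly contains $I(d)$, its
smallest term lies outside $I(d)$, so $L'$ still contains $I(d)$. Hence $I(d)$
is reached from $Q$ in $d-e-1$ steps $L\mapsto L'$, and
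$\varepsilon(I(d))\geq\varepsilon(Q)$ by Proposition \ref{step}.

The space $T(Q)$ contains $\Hom_K(Q/\gm Q,\gm/Q)$, of dimension
$e\bigl(\binom{e+1}{2}+n-e\bigr)$. By the Leibniz rule it also contains the
$n-e$ maps $f\mapsto\partial f/\partial x_j \bmod Q$ with $j>e$. These are
independent modulo the previous subspace, because they send $x_k$ to the
constant $\delta_{jk}$ for $k>e$. Thus
\[
\varepsilon(Q)\ \geq\ e\binom{e+1}{2}+(n-e)(e+1)-n(e+1)\ =\
(e-2)\binom{e+1}{2}.
\]
Finally, $I(d)$ is smoothable, as in the proof of Theorem \ref{main}, so the
last assertion follows from Remark \ref{excess}(2).
\end{proof}

\begin{example}
For a reverse order $e=\min\{n,d-1\}$. Hence the revlex point is singular for
all $n\geq3$ and $d\geq4$, including the range $4\leq d\leq n$.
\end{example}

\end{document}
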